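# Sharp Exit Time and Brownian Limit for a One-Dimensional Solid on Solid Interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Glauber dynamics of a solid-on-solid interface of length $L$ with free ends and a weak, exponentially decaying, long range interaction. Posta showed that, from a conditioned equilibrium, it comes within a small macroscopic distance of the top or the bottom of a box of size $L$ in a time $O(L^3)$. We find the exact asymptotics of this time, and of the time needed to touch the walls themselves. The worst-case survival probability is comparable to $e^{-\lambda_Lt}$ for all $t$, and $L^3\lambda_L$ converges to a constant given by the mobility of the interface. From a macroscopically straight initial condition, the rescaled interface converges to a rigid line moving as a Brownian motion, and the exit time converges to that of the Brownian motion.

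## 1. Introduction

At low temperature the two-dimensional stochastic Ising model in a square with free boundary conditions changes phase in two stages [11]. An interface is created, and then it crosses the square. Posta [14] studied the second stage in the solid-on-solid (SOS) approximation. The interface is a vector of $L$ integer heights with free ends, confined to a box of height $L$. Its energy is the sum of the absolute height differences plus a long range term that accounts for the bulk phases.

Let $\tau$ be the first time the interface comes within $\varepsilon L/2$ of the top or the bottom, with $\varepsilon>0$ fixed. The main theorem of [14] concerns large $\beta$ and the Gibbs measure conditioned to the central part of the box as initial law. It states that
$$\mathbb P(\tau>t)\le K_1e^{-K_2(t/L^3\wedge L)}+K_3e^{-K_4\varepsilon L}.\tag{1.1}$$

Later work has mainly concerned interfaces with pinned ends, which are expected to relax on the shorter scale $L^2$. For the nearest neighbour SOS model, Martinelli and Sinclair [12] and Caputo, Martinelli and Toninelli [1] bounded the mixing time by $L^{5/2}$ and $L^2$ respectively, up to logarithms. Both proofs use monotonicity, which is not available in the presence of the long range term. Ganguly and Gheissari [4] recently obtained a polynomial bound for the Ising model with diagonal Dobrushin boundary conditions. For the model with free ends we know of no improvement of (1.1).

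Here we replace (1.1) by a two-sided bound with the exact rate and no error term, valid for the worst initial configuration. We allow $\varepsilon=0$, and we obtain the limit law of $\tau/L^3$. The case $\varepsilon=0$ is delicate because the long range term may pin an interface to a wall (see [6]), and we make no assumption that excludes this. The result holds at every $\beta>0$ if the long range term is weak enough.

The proof has two parts. Near the walls we prove a Hardy inequality by a log-convexity argument. Together with a weighted logarithmic Sobolev inequality, it gives a Nash inequality for the killed process. Away from the walls we prove an invariance principle.

Several tools are borrowed. The comparison with a process without walls comes from [14], as does the use in this model of the martingale method of Lu and Yau [9]. The mobility is the Green–Kubo coefficient of Spohn [16], in the variational form of Varadhan [17]. The invariance principle follows the corrector method of Kipnis and Varadhan [7]. Section 7 adapts ideas on local equilibrium and entropy from [3], [5], [8] and [13].

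## 2. Notation and Results

A configuration is a point $\phi\in\mathbb Z^L$. Its *gradient* is $\eta_i=\phi_{i+1}-\phi_i$, $1\le i<L$, and its mean height is $X=L^{-1}\sum_k\phi_k$. For an interval $J$ put $H_J=\sum_{i\in J}|\eta_i|$, and let $H=H_{[1,L-1]}$. Unit vectors are denoted by $e_k$ in the height variables and by $\delta_i$ in the gradient variables. We write $\nabla_kf(\phi)=f(\phi+e_k)-f(\phi)$.

The *contour* of $\phi$ consists of the segments $[k-1,k]\times\{\phi_k\}$ and of the vertical segments joining them. Let $\Delta(\phi)$ be the set of sites of the dual lattice $\mathbb Z^2+(\frac12,\frac12)$ at distance $1/2$ or $1/\sqrt2$ from the contour. For $M\in\mathbb N\cup\{\infty\}$ let $V^M$ be the set of dual sites in $[-\frac12,L+\frac12]\times[-M-\frac12,M+\frac12]$. The long range interaction is
$$W^M(\phi)=\sum_{\Lambda\subset V^M,\ \Lambda\cap\Delta(\phi)\ne\emptyset}\Phi(\Lambda),$$
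where $\Lambda$ runs over finite connected sets. The potential $\Phi$ is translation invariant and satisfies, for every dual site $p$,
$$\sum_{\Lambda\ni p,\ \operatorname{diam}\Lambda\ge r}|\Phi(\Lambda)|\le e^{-mr},\qquad r\ge1.\tag{2.1}$$
This is the model of [14], with two conventions. A single site has diameter $1$, and the half-height of $V^M$ is read as $M+\frac12$, as the proofs in [14] require.

Put $\gamma=e^{-m/4}$. We always assume $m\ge m_0(\beta)$, by which we mean
$$m\ge m_1\quad\text{and}\quad\gamma\le(1-e^{-\beta/4})/10,$$
where $m_1$ is the absolute constant of Lemma A.1. The threshold $m_0(\beta)$ is nonincreasing in $\beta$.

Since $W^\infty$ depends only on $\eta$, we can define the probability measure $\nu(\eta)=Z^{-1}e^{-\beta H-W^\infty}$. With the same $Z$, define two unnormalized measures on $\mathbb Z^L$:
$$\mu(\phi)=Z^{-1}\mathbf 1(\|\phi\|_\infty\le M)\,e^{-\beta H-W^M},\qquad\bar\mu(\phi)=\nu(\eta).$$
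The process $\phi(t)$, with law $\mathbb P$, jumps from $\phi$ to $\phi\pm e_k$ at rate $(\mu(\phi\pm e_k)/\mu(\phi))^{1/2}$. Replacing $\mu$ by $\bar\mu$ gives the *free process*, with law $\bar{\mathbb P}$. Its rate for raising column $k$ is denoted by $\bar c_k(\eta)$.

Away from the ends, $\nu$ converges to a translation invariant measure $\nu_\infty$ (Lemma 4.2), and the rates converge as well. The *slope* and the *mobility* of the interface are
$$u=\nu_\infty(\eta_0),\qquad\sigma=\inf_\psi\sigma(\psi),\qquad\sigma(\psi)=\nu_\infty\Big[\bar c_0\Big(1+\sum_{x\in\mathbb Z}\nabla_0\vartheta_x\psi\Big)^2\Big].\tag{2.2}$$
Here $\vartheta_x$ is the horizontal shift, and $\psi$ runs over Lipschitz functions of finitely many $\eta_i$. If $\Phi$ is invariant under the horizontal or the vertical reflection, then $u=0$.

Let $l^x_k=xL+u(k-L/2)$. For a law $\rho$ on $\mathbb Z^L$, let $h(\rho)$ be the relative entropy of its gradient marginal with respect to $\nu$. A sequence of initial conditions is *straight at height $x$* if one of the following holds.

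* (a) It is deterministic, $\|\phi-l^x\|_\infty=o(L)$, and $\lim_{\alpha\to0}\limsup_L\max_{|J|\le\alpha L}H_J/L=0$.
* (b) It has law $\rho$ with $h(\rho)=o(L)$, and $X/L\to x$ in probability.

The last condition in (a) holds, for example, if the gradient is bounded.

Let $N\le M$ depend on $L$, with $N/L\to a<\infty$ and $\ell:=2a-|u|>0$. Define
$$A=\{\|\phi\|_\infty<N\},\qquad\tau=\inf\{t\ge0:\phi(t)\notin A\}.$$
Let $\lambda_L$ be the principal Dirichlet eigenvalue in $A$ of minus the generator. Under $P_x$, let $B$ be a Brownian motion started at $x$ with variance $2\sigma$ per unit time, and let $T$ be its exit time from $(-\ell/2,\ell/2)$.

**Theorem 2.1.** *Let $\beta>0$ and $m\ge m_0(\beta)$. Then $0<\sigma<\infty$, and the following hold.*

*i) $L^3\lambda_L\to\pi^2\sigma/\ell^2$, and there is $K$ such that for all large $L$ and all $t\ge0$*
$$e^{-\lambda_Lt}\le\max_{\phi\in A}\mathbb P_\phi(\tau>t)\le Ke^{-\lambda_Lt}.$$

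*ii) Let the initial conditions be straight at height $x$, with $|x|<\ell/2$. Then the process can be coupled with $B$, started at $x$, so that in probability*
$$\tau/L^3\to T\qquad\text{and}\qquad\sup_{s\le T-\delta}L^{-1}\|\phi(sL^3)-l^{B_s}\|_\infty\to0\quad\text{for every }\delta>0.$$

*iii) There are probability measures $\theta_{L,\phi}$ on $[-\ell/2,\ell/2]$ such that, for every $s>0$,*
$$\max_{\phi\in A}\Big|\mathbb P_\phi(\tau>sL^3)-\int P_x(T>s)\,\theta_{L,\phi}(dx)\Big|\to0.$$
*Moreover*
$$\max_{\phi\in A}\mathbb P_\phi(\tau>sL^3)\to P_0(T>s),\qquad\max_{\phi\in A}\mathbb E_\phi\tau\sim\frac{\ell^2}{8\sigma}L^3.$$

The setting of [14] is $M=L/2$ and $N=\lfloor(1-\varepsilon)L/2\rfloor+1$, with $\beta$ large and $m=m(\beta)\to\infty$. Then $m\ge m_0(\beta)$, and $|u|$ is small by (4.1) below, so i) implies (1.1). The choice $N=M$ gives the time at which the interface touches a wall. When $u=0$, part ii) applies to the flat interface $\phi\equiv0$. For initial conditions that are not straight, we do not identify the measure $\theta_{L,\phi}$.

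**Remark 2.2.** We write $K$ for constants in statements and $C$ for constants in proofs, while $c$ denotes small positive constants. They may depend on $\beta$, $\Phi$ and $a$, and they may change from line to line. Throughout, $L$ is large.

## 3. Proof of Main Result

We derive Theorem 2.1 from three propositions. The first concerns the equilibrium measure. The second says that the killed process forgets its initial condition and spends little time near the walls. The third is an invariance principle for the free process.

For $0\le j<L$ let $\partial_jf(\phi)=f(\phi+\mathbf 1_{(j,L]})-f(\phi)$. In the coordinates $(\phi_1,\eta)$, this is the increment in $\phi_1$ if $j=0$ and in $\eta_j$ otherwise. Let $\operatorname{dev}(\eta)=\|\phi-l^{X/L}\|_\infty$.

**Proposition 3.1.** *We have $\operatorname{Var}_\nu f\le K\sum_{j\ge1}\nu[(\partial_jf)^2]$. Moreover $\nu(\mathcal G)\to1$, where*
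$$\mathcal G=\{\operatorname{dev}\le L^{3/4},\ H_J\le K|J|\text{ for all intervals with }|J|\ge\sqrt L\}.$$

This is proved in Section 4. Next define the Dirichlet form
$$\mathcal E(f)=\sum_{k,\phi}\sqrt{\mu(\phi)\mu(\phi+e_k)}\,(\nabla_kf)^2,$$
and define $\bar{\mathcal E}$ in the same way with $\bar\mu$. By Lemma A.1, the rates of all allowed jumps are bounded above and below. Put
$$d_k=N-|\phi_k|,\qquad d=\min_kd_k,\qquad R=\lceil20\log L\rceil,\qquad\tilde f=f\,\mathbf 1(d>R).$$
The same lemma gives
$$\mu/\bar\mu=1+O(L^{-19})\quad\text{on }\{d\ge R\}.\tag{3.1}$$
Let $S_t(\phi)=\mathbb P_\phi(\tau>t)$. Let $p_t=p_t(\phi,\cdot)$ be the density with respect to $\mu$ of the process killed at time $\tau$.

**Proposition 3.2.** *If $f$ vanishes outside $A$, then*
$$\mu[f^2;d\le R+1]\le\sqrt L\,\mathcal E(f),\qquad\max_j\bar\mu[(\partial_j\tilde f)^2]\le KL\,\mathcal E(f).\tag{3.2}$$
*For each fixed $s>0$, uniformly in the initial configuration,*
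$$\mu(p_{sL^3}^2)\le\frac{K(s)}L,\qquad\mu(S_{sL^3}^2)\le KL,\qquad\mathcal E(S_{sL^3})\le\frac K{sL^2}.\tag{3.3}$$

This is proved in Section 5.

**Proposition 3.3.** *We have $0<\sigma<\infty$. Start the free process from initial conditions that are straight at height $x$. Then $(X(sL^3)/L)_{s\ge0}$ converges in law to $B$ under $P_x$, and $\sup_{t\le L^4}\operatorname{dev}(\eta(t))/L\to0$ in probability.*

This is proved in Section 6 in case (b) and in Section 7 in case (a).

*Proof of Theorem 2.1.*

**Step 1: part ii).** Let $\tau_R$ be the first time at which $d\le R$. By (3.1), the basic coupling keeps the process equal to the free process up to time $\tau_R\wedge L^4$, with probability $1-O(L^{-14})$. Also $\|l^y\|_\infty=(|y|+|u|/2)L+O(1)$. Proposition 3.3 and Skorokhod's representation therefore give ii) with $\tau_R$ in place of $\tau$. It remains to prove that, for each $\delta>0$,
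$$\mathbb P(\tau>\tau_R+\delta L^3)\to0.\tag{3.4}$$

Let $S=S_{\delta L^3}$ and $\bar S(\phi_1)=\nu[\tilde S(\phi_1,\cdot)]$. By Proposition 3.1, (3.2) and (3.3),
$$\bar\mu[(\tilde S-\bar S)^2]\le C/\delta,\qquad\sum_{n\in\mathbb Z}(\bar S(n+1)-\bar S(n))^2\le C/(\delta L).\tag{3.5}$$
Put $y=\phi_1/L+u/2$ and fix $\varepsilon>0$. If $|y|\ge\ell/2+\varepsilon$, then $\bar S\le\nu(\mathcal G^c)\to0$. The second bound in (3.5) and Schwarz's inequality then give
$$\bar S\le o(1)+C\sqrt{\varepsilon/\delta}\qquad\text{whenever }|y|\ge\ell/2-\varepsilon.$$

Let $\zeta$ be the first positive multiple of $\alpha L^3$ at which $|y|\ge\ell/2-\varepsilon$. By Proposition 3.3 we can fix $\alpha$ small and $s_0$ large so that $\zeta<\tau_R\wedge s_0L^3$ with probability at least $1-\varepsilon$ for large $L$. By the Markov property at $\zeta$, the probability in (3.4) is at most
$$\varepsilon+o(1)+C\sqrt{\varepsilon/\delta}+\sum_{1\le j\le s_0/\alpha}\mathbb E\big[|\tilde S-\bar S|(\phi(j\alpha L^3));\ \tau_R>j\alpha L^3\big].$$
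Each term of the sum is $O(L^{-1/2})$, by Schwarz's inequality, (3.1), (3.3) and (3.5). Letting $\varepsilon\to0$ proves (3.4).

**Step 2: the distribution of $\tau$ in iii).** Fix $s,\delta,\varepsilon>0$. We have $S_{(s+\delta)L^3}(\phi)=\mu(p_{\delta L^3}S_{sL^3})$, and we split this sum into three parts.

The set $\{d\le R\}$ contributes $o(1)$, by Schwarz's inequality, (3.2) and (3.3).

Let $\mathcal G_\varepsilon=\mathcal G\cap\{|X|\le(\ell/2-\varepsilon)L\}$. Any sequence in $\mathcal G_\varepsilon$ along which $X/L$ converges satisfies (a). Hence, by ii), $S_{sL^3}-P_{X/L}(T>s)\to0$ uniformly on $\mathcal G_\varepsilon$.

The set $\{d>R\}\setminus\mathcal G_\varepsilon$ has $\mu$-measure at most $(C\varepsilon+o(1))L$. By (3.3), its mass under $p_{\delta L^3}\mu$ is at most $C(\delta)\sqrt\varepsilon+o(1)$.

Now consider the variable that equals $X(\delta L^3)/L$, projected on $[-\ell/2,\ell/2]$, if $\tau>\delta L^3$ and $d(\phi(\delta L^3))>R$, and equals $\ell/2$ otherwise. Call its law $\theta^\delta_\phi$. Letting $\varepsilon\to0$, we obtain
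$$\max_\phi\Big|S_{(s+\delta)L^3}(\phi)-\int P_x(T>s)\,\theta_\phi^\delta(dx)\Big|\to0.$$
The function $P_x(T>s)$ is jointly continuous for $s>0$, and $S_t$ is monotone in $t$. Letting $\delta\to0$ slowly with $L$ therefore gives the first claim of iii). The second follows from it and from ii), because $P_x(T>s)$ is largest at $x=0$.

**Step 3: part i) and the mean.** The lower bound in i) follows by applying the killed semigroup to its positive principal eigenfunction. For $t\ge2L^3$, (3.3) gives
$$S_t(\phi)\le\mu(p_{L^3}^2)^{1/2}\,\mu(S_{t-L^3}^2)^{1/2}\le Ce^{-\lambda_L(t-2L^3)}.$$
For smaller $t$ the last bound is trivial.

Take $t=sL^3$ in the two bounds, use Step 2, and let $s\to\infty$. Since $s^{-1}\log P_0(T>s)\to-\pi^2\sigma/\ell^2$, we find $L^3\lambda_L\to\pi^2\sigma/\ell^2$. This completes i). The asymptotics of the mean follows from i), ii) and Step 2 by dominated convergence, as $E_0T=\ell^2/(8\sigma)$. ∎

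## 4. The Gradient Measure

This section contains the equilibrium estimates. We call a probability measure on $\mathbb Z^S$, with $S\subset\mathbb Z$ finite, *regular* if it is proportional to $\exp(-\beta H_S-\sum_IU_I)$. Here $I$ runs over intervals, $U_I$ depends on $\eta_{I\cap S}$, and (A.1) holds.

The measure $\nu$ is regular. Regularity is preserved by conditioning on some coordinates and by convex combinations of the potentials. Under a regular measure, the conditional law $p$ of one coordinate, given any set of other coordinates, satisfies
$$e^{-2\beta}\le p(x')/p(x)\le e^{-\beta/2}\qquad\text{if }|x'-x|=1,\ |x'|>|x|.\tag{4.1}$$

**Proposition 4.1.** *Let $\nu$ be any regular measure, and put $w_j=\sum_{i\le j}2^{i-j}(1+|\eta_i|)$. For bounded $g\ge0$ and for $f,f'\in L^2(\nu)$,*
$$\operatorname{Ent}_\nu(g^2)\le K\sum_j\nu[w_j(\partial_jg)^2],\tag{4.2}$$
$$|\operatorname{Cov}_\nu(f,f')|\le K\sum_{i,j}2^{-|i-j|}\|\partial_if\|_2\|\partial_jf'\|_2.\tag{4.3}$$
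*Moreover $\nu(e^{cH_J})\le e^{K|J|}$. If $|\partial_if|\le1$ for all $i$, then $\nu(e^{t(f-\nu f)})\le e^{Kt^2|S|}$ for $|t|\le c$.*

*Proof.* **Step 1: one site.** Let $p$ satisfy (4.1), let $\varphi$ be a function on $\mathbb Z$, and put $\varphi_0=\varphi-\varphi(0)$. Write $\varphi_0(x)$ as a sum of increments $\partial\varphi(y)$, and apply Schwarz's inequality with weights $e^{-\beta|x-y|/4}$. This gives
$$p(\varphi_0^2)\le\kappa\,p[(\partial\varphi)^2],\qquad p[(1+|x|)\varphi_0^2]\le Cp[(1+|x|)(\partial\varphi)^2],$$
with $\kappa=(1-e^{-\beta/4})^{-2}$.

Rothaus' lemma [15] states that $\operatorname{Ent}_p((\varphi_0+b)^2)\le\operatorname{Ent}_p(\varphi_0^2)+2p(\varphi_0^2)$ for every constant $b$. Also $\operatorname{Ent}_p(\varphi_0^2)\le p[\varphi_0^2\log(1/p)]$, and $\log(1/p(x))\le C(1+|x|)$. Hence
$$\operatorname{Var}_p\varphi\le\kappa\,p[(\partial\varphi)^2],\qquad\operatorname{Ent}_p(\varphi^2)\le Cp[(1+|x|)(\partial\varphi)^2].\tag{4.4}$$

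**Step 2: a recursion.** Let $E_i=\nu(\cdot\,|\eta_{\le i})$, let $\nu_i$ be the law of $\eta_i$ given $\eta_{<i}$, and put $g_i=(E_ig^2)^{1/2}$. For $j>i$ set
$$q_{ij}=\frac{\nu_j(\eta_j|\eta_{<j}+\delta_i)}{\nu_j(\eta_j|\eta_{<j})},\qquad Q_i=\prod_{j>i}q_{ij}.$$
Only the potentials $U_I$ with $I\ni i,j$ affect $q_{ij}$, so $|\log q_{ij}|\le2\gamma^{1+j-i}$. Also $E_{j-1}q_{ij}=1$. It follows that $Q_i\le4$, and that the martingale increments $Z_{ij}=(q_{ij}-1)\prod_{i<n<j}q_{in}$ of $Q_i$ satisfy $|Z_{ij}|\le\gamma^{j-i}$.

Since $g_i(\eta+\delta_i)^2=E_i[g^2(\eta+\delta_i)Q_i]$, the triangle inequality gives
$$|\partial_ig_i|\le2\big(E_i(\partial_ig)^2\big)^{1/2}+\frac{|E_i[g^2(Q_i-1)]|}{g_i}.$$
The last term is read as $0$ if $g_i=0$. Its numerator is the absolute value of $\sum_{j>i}E_i[(g_j^2-(E_{j-1}g_j)^2)Z_{ij}]$. Moreover
$$E_{j-1}|g_j^2-(E_{j-1}g_j)^2|\le2g_{j-1}(\operatorname{Var}_{\nu_j}g_j)^{1/2}.$$
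By (4.4) and Schwarz's inequality we conclude that
$$|\partial_ig_i|\le2\big(E_i(\partial_ig)^2\big)^{1/2}+2\sqrt\kappa\sum_{j>i}\gamma^{j-i}\big(E_i(\partial_jg_j)^2\big)^{1/2}.$$
As $(1+2\sqrt\kappa)\gamma\le1/2$, downward induction on $i$ and Minkowski's inequality yield
$$|\partial_ig_i|\le2\sum_{j\ge i}2^{i-j}\big(E_i(\partial_jg)^2\big)^{1/2}.\tag{4.5}$$

**Step 3: conclusion.** We have $\operatorname{Ent}_\nu(g^2)=\sum_i\nu[\operatorname{Ent}_{\nu_i}(g_i^2)]$. Inserting (4.4) and (4.5) gives (4.2).

Take $g=1+\varepsilon f$ and let $\varepsilon\to0$. Then (4.5) holds with $E_if$ and $f$ in place of $g_i$ and $g$, first for bounded $f$ and then by approximation. Inserting this in
$$\operatorname{Cov}_\nu(f,f')=\sum_i\nu[\operatorname{Cov}_{\nu_i}(E_if,E_if')]$$
gives (4.3).

If $|\partial_jf|\le1$ for all $j$, then $E_if$ is $4$-Lipschitz in $\eta_i$. Both exponential bounds now follow from (4.1) by successive conditioning. ∎

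**Lemma 4.2.** *There is a translation invariant measure $\nu_\infty$ with the following property. Let $\nu'$ be a regular measure on an interval $J$. Suppose that its potentials are the translation invariant ones of Lemma A.1 for all $I\subset J$ not containing an endpoint of $J$. Then, for Lipschitz functions $f$ of $\eta_J$,*
$$|\nu'(f)-\nu_\infty(f)|\le K\sum_i2^{-\operatorname{dist}(i,J^c)}\|\partial_if\|_\infty.$$

*Proof.* Take two such measures and interpolate linearly between their potentials. The derivative of the mean of $f$ is minus its covariance with the difference of the two energies. The increment of this difference in $\eta_j$ is at most $C\gamma^{\operatorname{dist}(j,J^c)}$. By (4.3), the two means therefore differ by at most the stated bound.

A measure of this kind on a larger interval, conditioned outside $J$, is again of this kind. Thus the means converge as $J\uparrow\mathbb Z$, to a limit that does not depend on any choice. Tightness follows from (4.1). ∎

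In particular $\nu'(\sum_{i\in J'}\eta_i)=u|J'|+O(1)$ for every subinterval $J'$. Applying the last bound of Proposition 4.1 to $\phi_k-X$, we get
$$\nu(\operatorname{dev}\ge y)\le CLe^{-cy^2/L},\qquad0\le y\le L.\tag{4.6}$$
Proposition 3.1 follows from (4.3), (4.6) and the exponential bound on $H_J$.

We will often raise the columns of an interval $J$ one at a time, from left to right. Along this path the gradient differs from the initial one by one unit in at most two coordinates. Hence $\bar\mu$ and $w_j$ change by bounded factors, and $H$ changes by at most $2$. Since $\sum_jw_j\le2(L+H)$, we obtain
$$\bar\mu[(f(\phi+\mathbf 1_J)-f(\phi))^2]\le C|J|\sum_{k\in J}\bar\mu[(\nabla_kf)^2],\tag{4.7}$$
$$\sum_{j\ge1}\bar\mu[w_j(\partial_jf)^2]\le CL\sum_k\bar\mu[(L+H)(\nabla_kf)^2].\tag{4.8}$$
If the increments of $f$ depend only on $\eta$, the same bounds hold with $\nu$ in place of $\bar\mu$. For such $f$ we write $\mathcal E_\nu(f)=\sum_k\nu[\bar c_k(\nabla_kf)^2]$. By (4.3) and (4.7), the gradient of the free process has spectral gap at least $cL^{-2}$.

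The last result of this section is a virial identity, which controls the length of the interface. Put
$$r_i=\frac{\nu(\eta-\delta_i)}{\nu(\eta)},\qquad v_i=(r_i-1)(\eta_i-u)-r_i,$$
with $r_0=r_L=1$. By (4.1), $v_i\ge c|\eta_i|-C$.

**Lemma 4.3.** *Let $\rho=g^2\bar\mu$ be a probability measure with finite second moments. For every $x$,*
$$\Big|\sum_{i=1}^{L-1}\rho(v_i)-1\Big|\le K\,\bar{\mathcal E}(g)^{1/2}\big(L+\rho\|\phi-l^x\|_2^2\big)^{1/2}.$$

*Proof.* Raising column $k$ adds $\delta_{k-1}-\delta_k$ to $\eta$, where $\delta_0=\delta_L=0$. A change of variable gives, for any $\psi$ of at most linear growth,
$$\bar\mu[r_k\psi\nabla_k(g^2)]=\rho[r_{k-1}\psi(\phi-e_k)-r_k\psi(\phi)].\tag{4.9}$$
Take $\psi=\phi_k-l^x_k$ and sum over $k$. After summation by parts, the right side becomes $\sum_i\rho(v_i)-1$. The left side is bounded by Schwarz's inequality. ∎

## 5. The Walls

We now prove Proposition 3.2. The main step is a Hardy inequality for the free measure. It rests on the observation that, when the Dirichlet form is small, the mean number of columns at distance $j$ from a wall is almost log-convex in $j$. This number vanishes at $j=0$ and never exceeds $L$, so it must be small for $j=O(\log L)$.

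**Lemma 5.1.** *Let $g$ vanish outside $A$, and let $\rho=g^2\bar\mu$ be a probability measure. Then*
$$\sum_k\rho(d_k\le R+1)\le(\log L)^{18}\,\bar{\mathcal E}(g)+L^{-19}.$$

*Proof.* We treat the top; the bottom is identical. For a family of functions $F=(F_k)$ put
$$\langle F\rangle_j=\sum_k\rho[F_k;\ \phi_k=N-j],\qquad a_j=\langle1\rangle_j.$$
Then $a_0=0$ and $a_j\le L$. Let $n=\lceil\log^2L\rceil$ and $w=n^2$.

A *bump* at $k$ is the indicator $b$ of $[k-i,k+i']\cap[1,L]$, where $i,i'$ are independent and uniform in $\{w,\dots,2w-1\}$. We write $\mathbf E$ for the average over bumps. Put
$$Q_s=\bar\mu(\phi+s)/\bar\mu(\phi),\qquad F_k^\pm=\mathbf EQ_{\pm b}.$$

Let $s=s_1+\dots+s_q$ be a sum of $q\le4$ independent bumps at $k$, with prescribed signs. All the ratios $Q$ below are bounded above and below. By (A.1), $|\partial_i\partial_j\log\nu|\le C\gamma^{|i-j|}$. Moreover $\mathbf E\gamma^{|i-j|}\le C/w$ when $i,j$ are endpoints of two different bumps. Therefore
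$$\mathbf EQ_s=(1+O(1/w))\prod_r\mathbf EQ_{s_r}.\tag{5.1}$$

Let $\varsigma$ be the sum of the signs. A change of variable gives
$$\sum_k\mathbf E\,\bar\mu[g^2(\phi+s)Q_s;\ \phi_k=N-j]=a_{j-\varsigma}.$$
Replace $g(\phi+s)$ by $g(\phi)$. The triangle inequality and (4.7) give
$$\big|\langle\mathbf EQ_s\rangle_j^{1/2}-a_{j-\varsigma}^{1/2}\big|^2\le\epsilon:=Cw^2\bar{\mathcal E}(g).\tag{5.2}$$

Put $a_*=w^2\epsilon+L^{-20}$ and $\hat a_j=a_j\vee a_*$. Suppose that $a_j>a_*$. Apply (5.1) and (5.2) with the signs $(+)$, $(-)$, $(+,-)$ and $(+,+,-,-)$. We obtain
$$\langle F^\pm\rangle_j\le(1+C/w)\,\hat a_{j\mp1},\qquad\langle(F^+F^-)^r\rangle_j=(1+O(1/w))\,a_j\quad(r=1,2).$$
Hölder's inequality gives
$$\langle F^+F^-\rangle_j^3\le\langle F^+\rangle_j\,\langle F^-\rangle_j\,\langle(F^+F^-)^2\rangle_j.$$
Hence
$$\hat a_j^2\le(1+C/w)\,\hat a_{j-1}\hat a_{j+1}.$$
This inequality is trivial when $a_j\le a_*$, so it holds for all $j\ge1$.

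Thus $\log\hat a_j+Cj^2/w$ is convex. Since $\hat a_0=a_*$ and $\hat a_n\le L^{21}a_*$, we get $\hat a_j\le Ca_*L^{21j/n}\le C'a_*$ for $j\le R+1$. Summing over these $j$ concludes the proof. ∎

*Proof of (3.2).* Assume $\mu(f^2)=1$. Put $Y=W^M-W^\infty$ and $g=fe^{-Y/2}$, so that $\rho=f^2\mu=g^2\bar\mu$. Let $D=\sum_ke^{-d_k}$. By (A.2),
$$\bar{\mathcal E}(g)\le C\mathcal E(f)+C\rho(D).$$

A column with $d_k\le j$ can be moved out of $A$ in at most $j$ steps, and each step changes $\mu$ by a bounded factor. Hence $\sum_k\rho(d_k\le j)\le e^{Cj}\mathcal E(f)$. Take $j=\lceil19\log\log L\rceil$ and use Lemma 5.1 for the columns with $j<d_k\le R$. This gives
$$\rho(D)\le(\log L)^C\mathcal E(f)+(\log L)^{-1}\bar{\mathcal E}(g)+2L^{-19}.$$
Combining the last two displays with Lemma 5.1, we obtain
$$\bar{\mathcal E}(g)+\rho(d\le R+1)\le(\log L)^C\mathcal E(f)+L^{-18}.\tag{5.3}$$

Let $\phi'=\phi+\mathbf 1_{(j,L]}$. If $d>R$ at both $\phi$ and $\phi'$, then $d>R$ along the whole path used for (4.7), so (3.1) applies on it. If $d>R$ at only one of the two points, then $d=R+1$ there. Therefore
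$$\bar\mu[(\partial_j\tilde f)^2]\le CL\mathcal E(f)+C\rho(d\le R+1).\tag{5.4}$$

Finally, $\bar\mu(\tilde f^2)\le4N^2\bar\mu[(\partial_0\tilde f)^2]$. With (5.3) and (5.4), this shows that $\mathcal E(f)\ge cL^{-3}$. So the term $L^{-18}$ can be absorbed in (5.3), and (3.2) follows. ∎

**Lemma 5.2.** *If $f\ge0$ vanishes outside $A$ and $\mu(f^2)=1$, then*
$$-2\log\mu(f)\le KL^{5/2}\mathcal E(f)+\tfrac12\log(L\mathcal E(f))+K.$$

*Proof.* On $A$ we have $\mu\ge e^{-CL^2}$, so $\mu(f)\ge1/\max f\ge e^{-CL^2}$. This settles the case $\mathcal E(f)>L^{-1/2}$.

Suppose $\mathcal E(f)\le L^{-1/2}$. Then (5.3) and Lemma 4.3 give
$$\rho(d\le R)\to0,\qquad\rho(H)\le L^{5/4}(\log L)^C.$$
Put $H_0=L^{3/2}$ and $\chi=(2-H/H_0)_+\wedge1$. Then $\bar\mu(\tilde f^2\chi^2)=1+o(1)$. Let $F$ be $\tilde f\chi$ normalized in $L^2(\bar\mu)$.

We repeat the proof of (5.4) with the weights $w_j$, as in (4.8), on the set $H\le2H_0+1$. Using also $|\partial_j\chi|\le1/H_0$ and $\partial_0\chi=0$, we get
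$$\sum_{j\ge1}\bar\mu[w_j(\partial_jF)^2]\le CLH_0\,\mathcal E(f)+C,\qquad\bar\mu[(\partial_0F)^2]\le CL\mathcal E(f).\tag{5.5}$$

Define $G(\eta)^2=\sum_{\phi_1}F^2$ and $G_0(\eta)^2=\sum_{\phi_1}(\partial_0F)^2$. Then $(\partial_jG)^2\le\sum_{\phi_1}(\partial_jF)^2$ and $F^2\le2GG_0$. Two applications of Jensen's inequality give
$$-2\log\bar\mu(F)\le\bar\mu(F^2\log F^2)\le\operatorname{Ent}_\nu(G^2)+\nu\Big[G^2\log\frac{2G_0}G\Big]\le\operatorname{Ent}_\nu(G^2)+\tfrac12\log\big(4\nu(G_0^2)\big).$$
The lemma follows from (4.2), (5.5) and $\bar\mu(F)\le C\mu(f)$. ∎

*Proof of (3.3).* We use Nash's argument. Put
$$y(s)=\log\big(L\mu(p_{sL^3}^2)\big),\qquad z=-y'/2.$$
Apply Lemma 5.2 to the normalized density, and use $\mu(p_t)\le1$. This gives
$$y\le CL^{-1/2}z+\tfrac12\log z+C.$$
Thus $z\ge\min(c\sqrt L\,y,\ e^{2y/3})$ whenever $y\ge3C$. Since $y(0)\le CL^2$, the function $y$ falls below a level $y_1\ge3C$ by time $C'L^{-1/2}\log L+C'e^{-2y_1/3}$. This proves the first bound.

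Next, $S_t\le1$, (3.1) and (3.2) give $\mu(S_t^2)\le CL+\sqrt L\,\mathcal E(S_t)$. Hence
$$\frac d{dt}\mu(S_t^2)\le-2L^{-1/2}\big(\mu(S_t^2)-CL\big).$$
By (A.2), $\mu(S_0^2)\le e^{CL}$. So $\mu(S_t^2)\le2CL$ for $t\ge L^2$. The bound on $\mathcal E(S_t)$ follows by the spectral theorem. ∎

## 6. The Mobility

In this section we prove Proposition 3.3 in case (b). We first show that the diffusion constant of the finite interface is asymptotic to $\sigma/L$.

Let $\sigma_L$ be the minimum of $\mathcal E_\nu(X+\chi)$ over $\chi\in L^2(\nu)$. By the spectral gap, it is attained at a centred function $\chi^*$. The function $F^*=X+\chi^*$ is harmonic for the free process. Orthogonality gives $\mathcal E_\nu(\chi^*)\le\mathcal E_\nu(X)\le C/L$, so that
$$\nu((\chi^*)^2)\le CL.\tag{6.1}$$

**Lemma 6.1.** *$L\sigma_L\to\sigma$, and $0<\sigma<\infty$.*

*Proof.* **Step 1: upper bound.** For $\psi$ as in (2.2), put $F_\psi=X+L^{-1}\sum_x\vartheta_x\psi$. The sum is over the translates supported in $[1,L-1]$. By Lemma 4.2, $L\mathcal E_\nu(F_\psi)\to\sigma(\psi)$. Thus $\limsup L\sigma_L\le\sigma<\infty$. Since $\partial_0F^*=1$, (4.7) gives $L\sigma_L\ge c$, and hence $\sigma>0$.

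**Step 2: removing the ends.** Let $F=X+\chi$, where $\chi$ is $\chi^*$ truncated at $\pm L^2$. Each increment $\nabla_kF$ lies between $\nabla_kF^*$ and $1/L$. Hence (6.1) gives $\mathcal E_\nu(F)\le\sigma_L+CL^{-4}$.

For $\sqrt L\le n\le L/4$ put $J=[n+1,L-n]$, and use the coordinates $\phi_J$ and
$$\omega=(\eta_i)_{i\in O},\qquad O=[1,n]\cup[L-n,L-1].$$
Let $E^n$ denote the $\nu$-average over $\omega$ given $\phi_J$, and put $F_n=E^nF$. For $k\in J$,
$$\nabla_kF_n=E^n[Q_k\nabla_k'F]+\operatorname{Cov}^n(F,Q_k).\tag{6.2}$$
Here $\nabla_k'$ raises $\phi_k$ with $\omega$ fixed, and $Q_k$ is the ratio of the conditional laws of $\omega$ after and before this move. We have $\nabla_k'=\nabla_k$ unless $k$ is an endpoint of $J$.

Put $t_k=\operatorname{dist}(k,J^c)$. By (A.1), both $|Q_k-1|$ and the oscillation of $\bar c_k$ in $\omega$ are at most $C\gamma^{t_k}$. The increment of $Q_k$ in $\omega_j$ is at most $C\gamma^{|j-k|}$.

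Changing one $\omega_j$ with $\phi_J$ fixed moves an interval of at most $n$ columns. Applying $\nabla_k'$ at an endpoint moves $n+1$ columns. By (4.7), the corresponding increments of $F$ have squared $L^2(\nu)$ norm at most $Cn\,\mathcal E_\nu(F)$. We bound the covariance in (6.2) by (4.3), and obtain
$$\big\|\sqrt{\bar c_k}\,\nabla_kF_n-E^n[\sqrt{\bar c_k}\,\nabla_kF]\big\|_2\le C2^{-t_k}\sqrt{n\,\mathcal E_\nu(F)}.$$
For $k\notin J$ we have $\nabla_kF_n=0$.

Now let $\hat F=\sum_n\omega_n^*F_n$, with probability weights $\omega_n^*$ proportional to $1/n$ on $[\sqrt L,L/4]$. Then $\sum_nn(\omega_n^*)^2\le C/\log L$. Jensen's inequality for the main terms and Young's convolution inequality for the errors give
$$\mathcal E_\nu(\hat F)^{1/2}\le\big(1+C/\sqrt{\log L}\big)\,\mathcal E_\nu(F)^{1/2}.$$

**Step 3: lower bound.** The function $\hat F$ depends only on columns at distance at least $\sqrt L$ from the ends. Also $|\nabla_k\hat F|\le CL^2$, by the bound on $\chi$ and by (6.2) applied to $X$. By Lemma 4.2 and (A.1), replacing $\nu$ and $\bar c_k$ by their infinite volume versions changes $\mathcal E_\nu(\hat F)$ by $O(e^{-c\sqrt L})$.

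The function $\psi=\hat F-\phi_1$ is admissible in (2.2), and
$$1+\sum_x\nabla_0\vartheta_x\psi=\sum_x\nabla_0\vartheta_x\hat F.$$
The last sum has at most $L$ nonzero terms. Schwarz's inequality and translation invariance give
$$\sigma\le L\sum_k\nu_\infty[\bar c_k(\nabla_k\hat F)^2]\le(1+o(1))L\sigma_L.\qquad∎$$

We also need a bound on displacements. Let $X_J$ be the mean height over an interval $J$ of $n$ columns.

**Lemma 6.2.** *Start the free process from a law $\rho$ with $h(\rho)=h$. Then*
$$\bar{\mathbb E}\sup_{s\le t}|X_J(s)-X_J(0)|\le K\sqrt{t(h+1)/n}+K(h+1)/n.$$

*Proof.* Suppose first that the gradient is stationary. By reversibility we have the forward–backward decomposition of Lyons and Zheng [10]:
$$X_J(s)-X_J(0)=\tfrac12\big(\mathcal M_s+\hat{\mathcal M}_{t-s}-\hat{\mathcal M}_t\big).\tag{6.3}$$
Here $\mathcal M$ and $\hat{\mathcal M}$ are the martingale parts of $X_J$ for the process and for its time reversal. Both have jumps $\pm1/n$ at total rate at most $Cn$. The supremum $Z$ in the statement therefore satisfies $\bar{\mathbb E}e^{\lambda Z}\le Ce^{C\lambda^2t/n}$ for $0\le\lambda\le n$.

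For a general initial law, the entropy inequality gives $\bar{\mathbb E}Z\le(h+C)/\lambda+C\lambda t/n$. Optimizing over $\lambda\le n$ proves the lemma. ∎

*Proof of Proposition 3.3 in case (b).*

**Step 1: stationary gradient.** Let $\mathcal M^\psi$ be the martingale part of $F_\psi(\phi(t))$. Its jumps are $O(1/L)$. Its predictable bracket is $L^{-1}\int_0^t\Gamma(\eta(s))\,ds$, where $\Gamma$ is bounded uniformly in $L$ and $\nu(\Gamma)\to2\sigma(\psi)$.

By the spectral gap, the average of $\Gamma$ over a time $sL^3$ has variance $O(1/L)$. The martingale central limit theorem [2, Theorem 7.1.4] then shows that $\mathcal M^\psi(sL^3)/L$ converges to a Brownian motion of variance $2\sigma(\psi)$.

The process $F^*(t)-F^*(0)-\mathcal M^\psi(t)$ is a martingale. By orthogonality, its variance is
$$2t\,\mathcal E_\nu(F_\psi-F^*)=2t\big(\mathcal E_\nu(F_\psi)-\sigma_L\big).$$
At $t=sL^3$, after division by $L^2$, this tends to $2s(\sigma(\psi)-\sigma)$, by Lemma 6.1. We can make this limit arbitrarily small by the choice of $\psi$.

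Together with (6.1), this proves that the finite-dimensional laws of $(X(sL^3)-X(0))/L$ converge to those of $B$ under $P_0$. Tightness follows from (6.3).

**Step 2: entropy $o(L)$.** Let $f_t$ be the density of $\eta(t)$ with respect to $\nu$, and let $h(t)$ be its entropy. The event $\{f_0\le e^L\}$ has probability $1-o(1)$. Conditioning on it, we may assume that $f_t\le2e^L$ for all $t$.

Use (4.2) and (4.8), and split according to whether $H\le C_1L$. For $C_1$ large, the exponential bound on $H$ gives
$$h(t)\le CL^2\mathcal E_\nu(\sqrt{f_t})+e^{-L}.$$
Since $h'\le-4\mathcal E_\nu(\sqrt{f_t})$, it follows that
$$h(t)\le h(0)e^{-ct/L^2}+e^{-L}.$$
At time $t_0=L^2\lceil\log^2L\rceil$, the gradient is therefore within $o(1)$ of $\nu$ in total variation.

Apply Lemma 6.2 on consecutive intervals of length $L^2$. The expected maximal displacement of $X$ before $t_0$ is at most
$$C\sqrt{Lh(0)}+C\sqrt L\log^2L=o(L).$$
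With Step 1, this proves the convergence of $X$.

Finally, by (4.6) and the boundedness of the rates, the stationary process reaches $\{\operatorname{dev}\ge\varepsilon L\}$ before time $L^4$ with probability at most $e^{-c\varepsilon^2L}$. By the entropy inequality, the same event has probability at most $C(h(0)+1)/(\varepsilon^2L)\to0$ for our process. ∎

## 7. Deterministic Initial Conditions

A deterministic configuration has entropy at least of order $L$, which is too large for the preceding argument. We show that under (a) the entropy falls to $o(L)$ in a time $o(L^2)$, during which the interface does not move macroscopically. The first lemma is a qualitative substitute for the HWI inequality of [13].

**Lemma 7.1.** *Let $\rho=g^2\bar\mu$ be probability measures such that*
$$\big(L+\rho\|\phi-l^x\|_2^2\big)\,\bar{\mathcal E}(g)=o(L^2).$$
*Then $h(\rho)=o(L)$.*

*Proof.* We have $\bar{\mathcal E}(g)=o(L)$, and Lemma 4.3 gives $\sum_i\rho(v_i)=o(L)$. In particular $\rho(H)\le CL$.

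Consider the gradient seen from a uniformly chosen site $i$. Along a subsequence, its law converges to a translation invariant measure $\hat\rho$ with $\hat\rho|\eta_0|<\infty$. When dealing with $\hat\rho$, we use $r_i$ and $v_i$ for the infinite volume versions. Since $v_i\ge c|\eta_i|-C$, Fatou's lemma gives $\hat\rho(v_0)\le0$. If equality holds, then $|\eta_i|$ is uniformly integrable along the subsequence.

**Step 1: the limit has slope $u$.** Let $\psi$ be a bounded local function of $\eta$. Apply (4.9) to $\psi(\eta-\delta_k)$ and average over translates. Since $\bar{\mathcal E}(g)=o(L)$, we find that $\hat\rho[r_j\psi(\eta-\delta_j)]$ does not depend on $j$. Averaging over $j$ and using the ergodic theorem, we get
$$\hat\rho[r_j\psi(\eta-\delta_j)]=\hat\rho[z\psi],\qquad z=\lim_n\frac1n\sum_{i=1}^nr_i.\tag{7.1}$$
This identity extends to all integrable $\psi$.

Let $\Sigma_J=\sum_{i\in J}\eta_i$ and $\xi=\lim_n\Sigma_{[1,n]}/n$. The variables $z$ and $\xi$ are translation invariant, and they are unaffected by changing finitely many coordinates. Taking $\psi=\eta_0-u$ in (7.1) gives
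$$\hat\rho(v_0)=\hat\rho[(z-1)(\xi-u)].$$

By (7.1), the law of $\eta_J$ given $\eta_{J^c}$ is the Gibbs measure in $J$ with this boundary condition, tilted by $z^{\Sigma_J}$. Without the tilt, the mean of $\Sigma_J$ is $u|J|+O(1)$, by Lemma 4.2. The tilt increases the mean if $z\ge1$ and decreases it if $z\le1$. Moreover $\hat\rho(\Sigma_J|\eta_{J^c})/|J|\to\xi$ in $L^1$ as $J=[1,n]$ grows.

Hence $\xi\ge u$ on $\{z\ge1\}$, and $\xi\le u$ on $\{z\le1\}$. Since $\hat\rho(v_0)\le0$, we conclude that $\hat\rho(v_0)=0$ and $\xi=u$ almost surely. In particular, uniform integrability holds.

**Step 2: reduction to blocks.** Fix $n$. For an interval $J$ of length $n$, intersected with $[1,L-1]$, put
$$h_J=\rho\Big[\log\frac{\rho(\eta_J|\eta_{J^c})}{\nu(\eta_J|\eta_{J^c})}\Big].$$
Partition $[1,L-1]$ into such blocks, and expand $h(\rho)$ by the chain rule. Conditioning reduces Shannon entropy, so
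$$\rho[\log\rho(\eta_J|\eta_{<J})]\le\rho[\log\rho(\eta_J|\eta_{J^c})].$$
By (A.1), (4.1) and Jensen's inequality,
$$\log\nu(\eta_J|\eta_{<J})\ge\log\nu(\eta_J|\eta_{J^c})-C\sum_{j>J}\gamma^{\operatorname{dist}(j,J)}(1+|\eta_j|).$$
Averaging over the $n$ shifts of the partition, we obtain
$$h(\rho)\le\frac1n\sum_Jh_J+\frac{CL}n.\tag{7.2}$$
We always have $h_J\le C(n+\rho(H_J))$. By uniform integrability, the at most $2n$ incomplete blocks therefore contribute $o(L)$.

**Step 3: one block.** Split $h_J$ into the relative entropy of $\Sigma_J$ and the relative entropy of $\eta_J$ given $\Sigma_J$, both conditionally on $\eta_{J^c}$.

Under $\nu(\cdot\,|\eta_{J^c})$, the sum $\Sigma_J$ has mean $un+O(1)$ and variance at most $Cn$. Consecutive values have comparable probabilities. So the first part is at most
$$\rho[-\log\nu(\Sigma_J|\eta_{J^c})]\le C\sqrt n+C\rho|\Sigma_J-un|.$$

For the second part, let $q$ and $p$ be the laws of $\eta_J$ given $(\Sigma_J,\eta_{J^c})$, under $\rho$ and $\nu$ respectively. We regard them as random, with $J$ uniform and the conditioning drawn from $\rho$.

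The moves inside $J$ connect all configurations with a given sum. Since $\bar{\mathcal E}(g)=o(L)$, the $p$-Dirichlet form of $\sqrt{q/p}$ for these moves tends to $0$ in mean. We have $p\ge e^{-C(n+H_J)}$, and $p$ has uniform exponential tails when $\Sigma_J$ is bounded. The measures $q$ are tight in mean. Thus $\sqrt{q/p}$ is asymptotically constant on each finite set, and $\|q-p\|_{TV}\to0$ in probability.

For every $b$,
$$\sum q\log(q/p)\le C(n,b)\|q-p\|_{TV}+Cq[n+H_J;\ H_J>b].$$
By uniform integrability, the second part therefore tends to $0$ on average over $J$. Now (7.2) gives
$$\limsup h(\rho)/L\le Cn^{-1/2}+C\hat\rho\big|\Sigma_{[1,n]}/n-u\big|.$$
By Step 1, the right side tends to $0$ as $n\to\infty$. Every subsequence has a further subsequence to which this argument applies, so the lemma follows. ∎

The next lemma prevents the initial entropy from being spent on a tall spike. Its proof localizes the entropy production, in the spirit of [3].

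**Lemma 7.2.** *Assume (a), let $t_L=o(L^2)$, and fix $\varepsilon>0$. If $\alpha$ is small enough, then uniformly over intervals $J_0$ with $|J_0|\le\alpha L$,*
$$\bar{\mathbb P}\Big(\sup_{t\le t_L}H_{J_0}(t)>\varepsilon L\Big)\to0.$$

*Proof.* Kill the gradient process when $H_{J_0}>\varepsilon L$. Let $f=f_t$ be its density with respect to $\nu$, and let $q(\eta)$ be the killing rate. Then $q\le CL\,\mathbf 1(H_{J_0}>\varepsilon L-2)$. For small $\alpha$, Proposition 4.1 gives
$$\nu(H_{J_0}>\varepsilon L-2)\le e^{-4b},\qquad b=c\varepsilon L.$$

Let $\mathcal I_t$ be the part of $\mathcal E_\nu(\sqrt f)$ coming from moves between surviving states. We have
$$\frac d{dt}\nu(f\log f-f)\le-4\mathcal I_t+\nu(q).$$
Since $H(0)\le CL$ by (a), it follows that $\int_0^{L^2}\mathcal I_t\,dt\le CL$.

Let $J$ be $J_0$ enlarged by $j\le\alpha L$ sites on each side, and put $f_J=\nu(f|\eta_J)$. Sites outside $[1,L-1]$ carry no variable. For small $\alpha$, (a) gives $f_J\le e^{C(|J|+H_J(0))}\le e^b$ at time $0$.

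Define $\Xi$ by $\Xi(0)=0$ and $\Xi'(y)=(\log y-b)_+$. Then $\nu[\Xi(f_J)]$ is nonnegative and vanishes at time $0$. We compute its time derivative.

Killing contributes $-\nu[qf\,\Xi'(f_J)]$. Consider next a move at column $k$ that takes a surviving value $\omega$ of $\eta_J$ to a different surviving value $\omega'$. It contributes
$$-\mathcal J\,\big[\Xi'(f_J(\omega'))-\Xi'(f_J(\omega))\big],\qquad\mathcal J=\nu[\bar c_k\nabla_kf;\ \eta_J=\omega].$$
Let $\epsilon_k$ be $\gamma$ raised to the distance from $k$ to the nearest endpoint of $J$. By (A.1), the move changes the conditional probabilities of the outer variables by a factor $e^{O(\epsilon_k)}$. Hence
$$\mathcal J=\sqrt{\nu(\omega)\nu(\omega')}\,\big(e^{O(\epsilon_k)}f_J(\omega')-e^{O(\epsilon_k)}f_J(\omega)\big).$$
The contribution can therefore be positive only if $|\log f_J(\omega')-\log f_J(\omega)|\le C\epsilon_k$. In all cases it is at most $C\epsilon_k|\mathcal J|$.

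The average of $\epsilon_k$ over $j$ is at most $C/(\alpha L)$. By Schwarz's inequality, $\sum_{k,\omega}|\mathcal J|\le C\sqrt{L\mathcal I_t}$. Integrating in time, we find a value of $j$ for which
$$\int_0^{t_L}\nu[qf(\log f_J-b)_+]\,dt\le C\sqrt{t_L}/\alpha=o(L).$$

The probability of being killed is $\int_0^{t_L}\nu(qf)\,dt$. The set $\{f_J>e^{2b}\}$ contributes at most $o(L)/b\to0$. Its complement contributes at most $CLt_Le^{2b}e^{-4b}\to0$. ∎

*Proof of Proposition 3.3 in case (a).* Let $\rho_t=f_t\bar\mu$ be the law of the free process, and put
$$\mathcal I(t)=\bar{\mathcal E}(\sqrt{f_t}),\qquad\mathcal W(t)^2=L+\rho_t\|\phi-l^x\|_2^2.$$
Initially $\bar\mu(f_0\log f_0)\le CL$. For $t\le L^2$, the quantity $\bar\mu(f_t\log f_t)$ is at least minus the Shannon entropy of $\phi_1(t)$, and hence at least $-C\log L$. Therefore $\int_0^{L^2}\mathcal I\,dt\le CL$. Differentiating $\mathcal W^2$ and applying Schwarz's inequality gives $|\mathcal W'|\le C\sqrt{\mathcal I}$.

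Suppose that $\mathcal W^2\mathcal I\ge\varepsilon^2L^2$ throughout $[0,t]$, with $t\le L^2$. Then $|\mathcal W'|\le C\mathcal W\mathcal I/(\varepsilon L)$, so $\mathcal W\le e^{C/\varepsilon}\mathcal W(0)$ on this interval. Integrating the resulting lower bound on $\mathcal I$ gives
$$t\le C(\varepsilon)\,\mathcal W(0)^2/L=o(L^2).$$
Letting $\varepsilon\to0$ slowly, we find times $t_L=o(L^2)$ at which $\mathcal W^2\mathcal I=o(L^2)$. By Lemma 7.1, $h(\rho_{t_L})=o(L)$.

Cover the columns by a bounded number of intervals of length between $\alpha L/2$ and $\alpha L$. By Lemma 6.2, the mean height of each moves by $o(L)$ in probability before time $t_L$. By Lemma 7.2, the oscillation of $\phi$ on each stays below $\varepsilon L$ with probability tending to one. Since $\varepsilon$ and $\alpha$ can be taken arbitrarily small,
$$\sup_{t\le t_L}\|\phi(t)-l^x\|_\infty/L\to0\quad\text{in probability.}$$
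Thus $\rho_{t_L}$ satisfies (b), and the result of Section 6 applies from time $t_L$ on. ∎

## A. Appendix

Below, $\operatorname{Lip}$ denotes the Lipschitz constant for the $\ell^1$ norm.

**Lemma A.1.** *There is an absolute constant $m_1\ge1$ such that the following hold for $m\ge m_1$.*

*Up to an additive constant, $W^\infty=\sum_IU_I(\eta_I)$, where $I$ runs over the subintervals of $[1,L-1]$ and*
$$\sum_{I\ni i,j}\operatorname{Lip}(U_I)\le\gamma^{1+|i-j|}\qquad\text{for all }i,j.\tag{A.1}$$
*For $I\subset[2,L-2]$, the function $U_I$ belongs to a translation invariant family that does not depend on $L$ and also satisfies (A.1).*

*For configurations in $\{\|\phi\|_\infty\le M\}$, the function $Y=W^M-W^\infty$ satisfies*
$$|Y|\le K\sum_ke^{-(M-|\phi_k|)},\qquad|Y(\phi\pm e_k)-Y(\phi)|\le Ke^{-(M-|\phi_k|)}.\tag{A.2}$$

*Proof.* A dual site lies in $\Delta(\phi)$ exactly when the closed unit square centred at it meets the contour. So, in the dual column with abscissa $k-\frac12$, the set $\Delta(\phi)$ is the segment from $\min\phi_j-\frac12$ to $\max\phi_j+\frac12$. Here $j$ runs over $[k-1,k+1]\cap[1,L]$.

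Group the sets $\Lambda$ into classes modulo vertical translations. Then $W^\infty=\sum_{[\Lambda]}\Phi(\Lambda)n_\Lambda$, where $n_\Lambda$ counts the translates that meet $\Delta(\phi)$.

If $\Lambda$ occupies the columns $k_1,\dots,k_2$, then $n_\Lambda$ depends only on $\eta_I$, with $I=[k_1-1,k_2]\cap[1,L-1]$. It is the cardinality of a union of $|\Lambda|$ intervals, whose endpoints move by at most one when some $\eta_i$ changes by one. Hence $\operatorname{Lip}(n_\Lambda)\le2|\Lambda|$.

Let $U_I$ be the sum of $\Phi(\Lambda)n_\Lambda$ over the classes with a given $I$. If $i,j\in I$, then $\Lambda$ meets column $i$ or column $i+1$, and
$$\operatorname{diam}\Lambda\ge r:=(|i-j|-1)\vee1\ge(1+|i-j|)/3.$$
Also $|\Lambda|\le(\operatorname{diam}\Lambda+1)^2$. By (2.1), the sum in (A.1) is at most $4\sum_{n\ge r}(n+2)^2e^{-mn}$. For $m$ large this is at most $e^{-3mr/4}$, which proves (A.1).

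The function $-Y$ is the sum of $\Phi(\Lambda)$ over the sets $\Lambda\subset V^\infty$ that meet $\Delta(\phi)$ and are not contained in $V^M$. By (2.1), those containing a given site at height $y$ contribute at most $e^{-m(M+3/2-|y|)}$ in absolute value. Summing this geometric series in each column gives the first bound in (A.2). Moving column $k$ changes $\Delta(\phi)$ at a bounded number of sites, all within vertical distance $3/2$ of $\phi_k$. This gives the second. ∎

## B. References

[1] P. Caputo, F. Martinelli and F. L. Toninelli: Mixing times of monotone surfaces and SOS interfaces: a mean curvature approach. *Comm. Math. Phys.* **311** (2012), 157–189.

[2] S. N. Ethier and T. G. Kurtz: *Markov Processes: Characterization and Convergence.* Wiley (1986).

[3] J. Fritz: On the diffusive nature of entropy flow in infinite systems: remarks to a paper by Guo–Papanicolau–Varadhan. *Comm. Math. Phys.* **133** (1990), 331–352.

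[4] S. Ganguly and R. Gheissari: Polynomial mixing for 2D Ising with plus boundary conditions. arXiv:2611.31180 (2026).

[5] M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan: Nonlinear diffusion limit for a system with nearest neighbor interactions. *Comm. Math. Phys.* **118** (1988), 31–59.

[6] D. Ioffe, S. Shlosman and F. L. Toninelli: Interaction versus entropic repulsion for low temperature Ising polymers. *J. Stat. Phys.* **158** (2015), 1007–1050.

[7] C. Kipnis and S. R. S. Varadhan: Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. *Comm. Math. Phys.* **104** (1986), 1–19.

[8] E. Kosygina: The behavior of the specific entropy in the hydrodynamic scaling limit. *Ann. Probab.* **29** (2001), 1086–1110.

[9] S. Lu and H.-T. Yau: Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics. *Comm. Math. Phys.* **156** (1993), 399–433.

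[10] T. J. Lyons and W. Zheng: A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque* **157–158** (1988), 249–271.

[11] F. Martinelli: On the two dimensional dynamical Ising model in the phase coexistence region. *J. Stat. Phys.* **76** (1994), 1179–1246.

[12] F. Martinelli and A. Sinclair: Mixing time for the solid-on-solid model. *Ann. Appl. Probab.* **22** (2012), 1136–1166.

[13] F. Otto and C. Villani: Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. *J. Funct. Anal.* **173** (2000), 361–400.

[14] G. Posta: Equilibrium fluctuations for a one-dimensional interface in the solid on solid approximation. *Electron. J. Probab.* **10** (2005), 962–987.

[15] O. S. Rothaus: Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities. *J. Funct. Anal.* **64** (1985), 296–313.

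[16] H. Spohn: Interface motion in models with stochastic dynamics. *J. Stat. Phys.* **71** (1993), 1081–1132.

[17] S. R. S. Varadhan: Nonlinear diffusion limit for a system with nearest neighbor interactions II. In *Asymptotic Problems in Probability Theory: Stochastic Models and Diffusions on Fractals*, Pitman Res. Notes Math. **283** (1993), 75–128.
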